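\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ac}{1+\mathrm{ac}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Zero dimension for circle maps with breaks]{A short proof of zero Hausdorff dimension for invariant measures of circle homeomorphisms with breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Trujillo proved that, for almost every combinatorial rotation number, the invariant measure of a piecewise $C^3$ circle homeomorphism with breaks and zero mean nonlinearity has Hausdorff dimension zero. We give a short proof, which uses neither renormalization nor a reduction to piecewise linear maps. The points where the derivatives of the iterates are not polynomially bounded always form a set of dimension zero, and a computation of Fourier coefficients shows that this set typically carries the invariant measure. The argument only requires the derivative to be piecewise absolutely continuous.
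\end{abstract}
\maketitle

\section{Introduction}

An orientation preserving homeomorphism $f$ of $\T = \R/\Z$ with irrational rotation number has exactly one invariant probability measure $\mu_f$. The \emph{Hausdorff dimension} $\dim_H(\mu_f)$ is the infimum of the dimensions of the Borel sets of full measure. It equals one if $\mu_f$ is absolutely continuous, so its vanishing is a strong form of singularity.

For smooth diffeomorphisms, M.~Herman's linearization theorem \cite{Herman} gives dimension one for almost every rotation number, although V.~Sadovskaya \cite{Sadovskaya} showed that every value in $[0,1]$ occurs for Liouville rotation numbers. For critical circle maps of bounded type, the dimension lies strictly between zero and one, by work of J.~Graczyk and G.~\'Swi\k{a}tek \cite{GS}.

This note concerns maps with \emph{breaks}, that is, with jumps of the derivative. A.~Dzhalilov and K.~Khanin \cite{DK} proved that a single break makes $\mu_f$ singular. K.~Khanin and S.~Koci\'c \cite{KK} obtained $\dim_H(\mu_f) = 0$ for almost every rotation number when the \emph{mean nonlinearity}
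\[ \mathcal{N}(f) = \int_\T D\log Df(x)\, dx \]
is not zero. When $\mathcal{N}(f) = 0$, the positions of the breaks matter. For two breaks in almost every relative position, the measure is singular \cite{DMDA}. On the other hand, A.~Teplinsky \cite{Teplinsky} found a piecewise linear map with four breaks on distinct orbits and an absolutely continuous invariant measure. See \cite{AD} for recent criteria of absolute continuity, and \cite{BFKT} for dimension formulas in the piecewise linear case with periodic combinatorics.

F.~Trujillo \cite{Trujillo} showed that piecewise $C^3$ maps with breaks and $\mathcal{N}(f) = 0$ satisfy $\dim_H(\mu_f) = 0$ for almost every \emph{combinatorial rotation number}. His proof, the only one we know of, first passes to piecewise linear maps through the rigidity theorem of \cite{BT}, which rests on the renormalization theory of \cite{GU}. It then builds suitable Rohlin towers, using the Oseledets filtration of the Zorich cocycle and a Borel--Cantelli lemma for the Zorich map \cite{ANT}.

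We prove this theorem directly, and under a weaker smoothness assumption. The inputs are classical: Denjoy's theorem and inequality, the ergodicity of Lebesgue measure (whose short proof we recall), and the metric theorems of Khinchin and Weyl. Interval exchanges are needed only to formulate the result. The origins of the ideas we use are discussed in Section \ref{sc: strategy}.

\section{Preliminaries}

We identify $\T$ with $[0,1)$ and denote Lebesgue measure by $m$. We write $\|t\|$ for the distance from $t$ to $\Z$, and set $\e(t) = e^{2\pi i t}$ and $\widehat{g}(q) = \int_\T g(t)\e(-qt)\,dt$.

\subsection{Circle maps}

A \emph{P-homeomorphism} is an orientation preserving homeomorphism $f$ of $\T$ with positive one-sided derivatives everywhere, which agree outside a countable set of \emph{break points}, and such that
\[ V = \Var_\T(\log Df) < \infty. \]
Throughout, $Df$ is the right derivative, so the chain rule holds at every point. Both $f$ and $f^{-1}$ are Lipschitz.

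We say that $f$ is \emph{piecewise $C^{\ac}$} if it has finitely many break points $b_1, \dots, b_r$ and $\log Df$ is absolutely continuous between them. This includes all piecewise $C^2$ P-homeomorphisms. In this case $u = D\log Df$ belongs to $L^1(m)$, and the Stieltjes measure of $\log Df$ is
\begin{equation}
\label{eq: stieltjes}
d(\log Df) = \sum_{j = 1}^r s_j \delta_{b_j} + u\, dm,
\end{equation}
where $s_j \neq 0$ is the jump of $\log Df$ at $b_j$. By definition, $\mathcal{N}(f) = \int u\, dm$.

\subsubsection{Denjoy theory}

For the following, see \cite[Chapter VI]{Herman}.

\begin{theorem}[Denjoy]
Let $f$ be a P-homeomorphism with irrational rotation number $\alpha$. There is an orientation preserving homeomorphism $h$ of $\T$ with $h(0) = 0$ and $f(h(t)) = h(t + \alpha)$. Moreover, for every continued fraction convergent $p/q$ of $\alpha$,
\begin{equation}
\label{eq: denjoy}
|\log Df^q| \leq V.
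\end{equation}
\end{theorem}

In particular, $\mu_f = h_* m$, and this measure is ergodic. Integrating \eqref{eq: denjoy} gives $q\,|\int \log Df\, d\mu_f| \leq V$ for arbitrarily large $q$, whence
\begin{equation}
\label{eq: zero_exponent}
\int_\T \log Df\, d\mu_f = 0.
\end{equation}

\subsubsection{Ergodicity of Lebesgue measure}

The next fact is due to Katok and Herman; see \cite[Section 12.7]{KH} and \cite[Chapter VII]{Herman}. As it is often stated only for diffeomorphisms, we include the usual argument.

\begin{lemma}
\label{lemma: ergodic}
Let $f$ be a P-homeomorphism with irrational rotation number. Then every $f$-invariant function in $L^\infty(m)$ is constant.
\end{lemma}

\begin{proof}
Let $A$ be an invariant set with $m(A) > 0$, and let $h(t)$ be a density point of $A$. For a convergent $p/q$ with $q > 6$, put $J = h([t - 2/q, t + 2/q])$. Since $|k\alpha - kp/q| < 1/q$ for $0 \leq k < q$, the arcs $J, f(J), \dots, f^{q-1}(J)$ cover each point of $\T$ at least once and at most six times. Hence $\log Df^k$ oscillates by at most $6V$ on $J$ for these $k$, and
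\[ m(\T \setminus A) \leq \sum_{k = 0}^{q-1} m\big(f^k(J \setminus A)\big) \leq 6e^{6V}\, \frac{m(J \setminus A)}{m(J)}. \]
Letting $q \to \infty$ gives $m(A) = 1$.
\end{proof}

\subsection{P-homeomorphisms as interval exchanges}

We follow the conventions of \cite{Trujillo}. An interval exchange transformation (IET) on $d+1$ intervals is a pair $(\lambda, \pi) \in \Delta_{d+1} \times \mathfrak{G}^0_{d+1}$. Here $\Delta_{d+1}$ is the simplex of length vectors, with Lebesgue measure, and $\mathfrak{G}^0_{d+1}$ is the finite set of irreducible combinatorial data. Number the intervals from left to right, so that their left endpoints are
\[ t_0 = 0, \qquad t_j = \lambda_1 + \dots + \lambda_j \quad (1 \leq j \leq d). \]
The datum $\pi$ is of \emph{rotation type} if it puts the intervals in the order $\kappa + 1, \dots, d+1, 1, \dots, \kappa$ for some $1 \leq \kappa \leq d$. The IET is then the rotation by $1 - t_\kappa$.

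Cut $[0,1)$ at points $0 = x_0 < \dots < x_d$ that include $f^{-1}(0)$ and all the break points of a P-homeomorphism $f$. This turns $f$ into a generalized IET with datum of rotation type. Its \emph{combinatorial rotation number} $\gamma(f)$ is its path under Rauzy--Veech induction, and one writes $\gamma(f) = (\lambda, \pi)$ if this path is infinite and equals that of the IET $(\lambda, \pi)$. In that case the IET is minimal, and $f$ is semi-conjugate to it by a continuous nondecreasing surjection sending $x_j$ to $t_j$ \cite[Proposition 7]{Yoccoz}. This map agrees with $h^{-1}$ on the dense orbit of $0$, and so everywhere. Thus $\gamma(f) = (\lambda, \pi)$ implies
\begin{equation}
\label{eq: dictionary}
\alpha = 1 - t_\kappa, \qquad x_j = h(t_j) \quad (0 \leq j \leq d), \qquad x_\kappa = f^{-1}(0).
\end{equation}
In other words, $\lambda$ lists the $\mu_f$-measures of the exchanged intervals. We use nothing else about $\gamma(f)$.

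Let $P_d^{\ac}(\T)$ be the set of piecewise $C^{\ac}$ P-homeomorphisms with irrational rotation number and exactly $d$ break points, which lie on distinct orbits and include $0$. Such a map is cut precisely at its break points and at $f^{-1}(0)$. The class $P^3_d(\T)$ of \cite{Trujillo} consists of the piecewise $C^3$ elements of $P_d^{\ac}(\T)$.

\section{Statement of the main result}

For maps in $P^3_d(\T)$, the following is the main theorem of \cite{Trujillo}.

\begin{theorem}
\label{thm: main}
For each $d \geq 2$ there is a set $\mathcal{C}_d \subset \Delta_{d+1} \times \mathfrak{G}^0_{d+1}$ of full measure with the following property. If $f \in P_d^{\ac}(\T)$ satisfies $\mathcal{N}(f) = 0$ and $\gamma(f) \in \mathcal{C}_d$, then $\dim_H(\mu_f) = 0$.
\end{theorem}

The proof also yields the dichotomy for affine IETs obtained in \cite{Trujillo}.

\begin{corollary}
\label{cor: affine}
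Let $(\lambda, \pi) \in \mathcal{C}_d$ be of rotation type, and let $f$ be an affine IET with $\gamma(f) = (\lambda, \pi)$. If $f$ is affine on both $[0, f^{-1}(0))$ and $[f^{-1}(0), 1)$, then it is $C^\infty$ conjugate to an IET. Otherwise, $\dim_H(\mu_f) = 0$.
\end{corollary}

\subsection{Strategy of proof}
\label{sc: strategy}

In place of the criterion on Rohlin towers in \cite{Trujillo}, we use one that involves only the growth of derivatives.

\begin{proposition}
\label{prop: criterion}
Let $f$ be a P-homeomorphism with irrational rotation number. Then the set
\[ Z = \left\{ x \in \T \,\middle|\, \limsup_{n \to \infty} \frac{\log Df^n(x)}{\log n} = +\infty \right\} \]
has Hausdorff dimension zero. If $\mu_f(Z) > 0$, then $\dim_H(\mu_f) = 0$.
\end{proposition}

To apply it, we view $\log Df^n \circ h$ as a Birkhoff sum of $\phi = \log Df \circ h$ over the rotation. When $\|q\alpha\|$ is small and $\mathcal{N}(f) = 0$, only the breaks contribute to the leading term of $\widehat{\phi}(q)$, which is typically of order $1/q$. As long as $n\|q\alpha\|$ stays small, the $q$-th Fourier coefficient of the Birkhoff sum is then of order $n/q$. By Khinchin's theorem, we can make $n/q$ much larger than $\log n$.

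Several of these ideas have precedents. Working at the rare scales where $q\|q\alpha\|$ is much smaller than $1/\log q$ is the idea behind \cite{KK}, and it reappears in \cite{Trujillo}. Detecting large Birkhoff sums through a resonant Fourier coefficient is familiar from Katok's weak mixing criterion for special flows; see \cite{Katok, FW}. Our use of ergodicity to discard the term $u$ in \eqref{eq: stieltjes} is a dual form of the Hahn--Banach argument in the Key Lemma of A.~Navas \cite{Navas}. Weak limits of characters are also a standard tool for ergodic quasi-invariant measures; see \cite{HMP}.

\section{Proof of the zero dimension criterion}

\begin{proof}[Proof of Proposition \ref{prop: criterion}]
By the chain rule, $\Var_\T(\log Df^n) \leq nV$. The level sets of $x \mapsto \lfloor \Var_{[0,x]}(\log Df^n) \rfloor$ therefore divide $[0,1)$ into at most $nV + 1$ intervals, possibly degenerate, on each of which $\log Df^n$ oscillates by at most $1$.

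Fix $s > 0$. Let $\mathcal{J}_n$ consist of those intervals that contain a point where $Df^n \geq n^{3/s}$. For $J \in \mathcal{J}_n$ we have
\[ 1 \geq m(f^n(J)) \geq e^{-1} n^{3/s}\, m(J). \]
Every point of $Z$ belongs to an interval of $\mathcal{J}_n$ for infinitely many $n$. Hence, for every $N$, the families $\mathcal{J}_n$ with $n \geq N$ together cover $Z$, and
\[ \sum_{n \geq N} \sum_{J \in \mathcal{J}_n} m(J)^s \leq e^s \sum_{n \geq N} \frac{nV + 1}{n^3} \longrightarrow 0 \qquad (N \to \infty). \]
As $s > 0$ is arbitrary, $\dim_H(Z) = 0$.

Since $\log Df^{n+1} - \log Df^n \circ f = \log Df$ is bounded, the Borel set $Z$ is $f$-invariant. By ergodicity, $\mu_f(Z) > 0$ implies $\mu_f(Z) = 1$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We begin with the generic condition. For irrational $\alpha$, let $Q(\alpha)$ be the set of denominators $q \geq 16$ of convergents of $\alpha$ such that
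\begin{equation}
\label{eq: khinchin}
\|q\alpha\| < \frac{1}{q \log q \log\log q}.
\end{equation}
Call $(\alpha, \beta) \in \T^2$ \emph{good} if $\alpha$ is irrational, $Q(\alpha) = \{q_1 < q_2 < \cdots\}$ is infinite, and
\begin{equation}
\label{eq: weyl}
\lim_{N \to \infty} \frac{1}{N}\sum_{k = 1}^N \e(q_k \beta) = 0.
\end{equation}

\begin{lemma}
\label{lemma: generic}
Lebesgue almost every pair $(\alpha, \beta) \in \T^2$ is good.
\end{lemma}

We check this in Section \ref{sc: generic}. In the next two statements, $f$ is a piecewise $C^{\ac}$ P-homeomorphism with irrational rotation number $\alpha$, with $\mathcal{N}(f) = 0$, and with at least one break. We denote its break points, in any order, by $h(\beta_1), \dots, h(\beta_r)$, and the corresponding jumps of $\log Df$ by $s_1, \dots, s_r$. As above, $\phi = \log Df \circ h$.

\begin{lemma}
\label{lemma: fourier}
Along any sequence of integers $q$ with $\|q\alpha\| \to 0$,
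\[ 2\pi i q\, \widehat{\phi}(q) = \sum_{j = 1}^r s_j \e(-q\beta_j) + o(1). \]
\end{lemma}

\begin{proof}
Put $\chi_q(x) = \e(-q h^{-1}(x))$. The Stieltjes measure $d\phi$ is the image of \eqref{eq: stieltjes} under $h^{-1}$, so integration by parts gives
\[ 2\pi i q\, \widehat{\phi}(q) = \int_\T \e(-qt)\, d\phi(t) = \sum_{j = 1}^r s_j \e(-q\beta_j) + \int_\T \chi_q u\, dm. \]
As $|\chi_q| = 1$, it suffices by compactness to show that $\int \chi u\, dm = 0$ whenever $\chi$ is the weak-$*$ limit in $L^\infty(m)$ of a subsequence of $(\chi_q)$.

Composition with $f$ is weak-$*$ continuous, being the adjoint of the isometry $v \mapsto (v \circ f^{-1})\, Df^{-1}$ of $L^1(m)$. Since $\chi_q \circ f = \e(-q\alpha)\chi_q$ and $\e(-q\alpha) \to 1$, we get $\chi \circ f = \chi$. By Lemma \ref{lemma: ergodic}, $\chi$ is constant, and so $\int \chi u\, dm = \chi\, \mathcal{N}(f) = 0$.
\end{proof}

\begin{proposition}
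\label{prop: explicit}
If $(\alpha, \beta_1 - \beta_j)$ is good for $j = 2, \dots, r$, then $\dim_H(\mu_f) = 0$.
\end{proposition}

\begin{proof}
The measure \eqref{eq: stieltjes} has total mass zero, so $\sum_j s_j = 0$. Thus $r \geq 2$, and $Q(\alpha)$ is infinite by hypothesis. All limits below are taken as $q \to \infty$ in $Q(\alpha)$.

By \eqref{eq: weyl}, the Ces\`aro means of $\sum_j s_j \e(q(\beta_1 - \beta_j))$ over $Q(\alpha)$ converge to $s_1$. Lemma \ref{lemma: fourier} then gives
\begin{equation}
\label{eq: large_coefficient}
\limsup\, q\,|\widehat{\phi}(q)| \geq \frac{|s_1|}{2\pi} > 0.
\end{equation}

For $q \in Q(\alpha)$, let $M = \lceil \log q \,\sqrt{\log\log q}\, \rceil$ and $n = Mq$. By \eqref{eq: khinchin}, and since $\log n \sim \log q$,
\begin{equation}
\label{eq: scales}
n\|q\alpha\| \to 0, \qquad \frac{M}{\log n} \to \infty.
\end{equation}
Consider the function
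\[ g_q(t) = \frac{1}{M} \log Df^n(h(t)) = \frac{q}{n}\sum_{k = 0}^{n-1} \phi(t + k\alpha). \]
It has mean zero by \eqref{eq: zero_exponent}. As $f^n$ is the $M$-th iterate of $f^q$, \eqref{eq: denjoy} gives $|g_q| \leq V$. Moreover, since $n\|q\alpha\| \to 0$,
\[ \widehat{g_q}(q) = q\,\widehat{\phi}(q) \cdot \frac{1}{n}\sum_{k = 0}^{n-1} \e(kq\alpha) = (1 + o(1))\, q\,\widehat{\phi}(q). \]
By \eqref{eq: large_coefficient}, there is $c > 0$ such that $|\widehat{g_q}(q)| \geq 4c$ for infinitely many $q \in Q(\alpha)$. For these $q$,
\[ 2c \leq \frac{1}{2}\int_\T |g_q|\, dm = \int_\T \max(g_q, 0)\, dm \leq c + V\, m\{g_q > c\}. \]
As $\mu_f = h_* m$, this says that
\[ \mu_f\{ \log Df^n > cM \} \geq c/V. \]
The points that belong to infinitely many of these sets form a set of $\mu_f$-measure at least $c/V$. They all lie in $Z$, by \eqref{eq: scales}. Proposition \ref{prop: criterion} completes the proof.
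\end{proof}

It remains to express the hypothesis of Proposition \ref{prop: explicit} in terms of $\gamma(f)$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Data that are not of rotation type never occur for circle maps, and we put all pairs with such data in $\mathcal{C}_d$. If $\pi$ is of rotation type, we put $(\lambda, \pi)$ in $\mathcal{C}_d$ when
\[ (1 - t_\kappa,\, t_l - t_j) \text{ is good for all } l, j \in \{0, \dots, d\} \text{ with } l \notin \{0, \kappa, j\}. \]
The numbers $t_1, \dots, t_d$ are affine coordinates on $\Delta_{d+1}$. For each such $l$ and $j$, the affine map $(t_1, \dots, t_d) \mapsto (1 - t_\kappa, t_l - t_j)$ has rank two, so preimages of null sets are null. By Lemma \ref{lemma: generic}, $\mathcal{C}_d$ has full measure.

Let $f$ be as in the theorem. By \eqref{eq: dictionary}, its rotation number is $1 - t_\kappa$ and its break points are the points $h(t_j)$ with $j \neq \kappa$. Since $d \geq 2$, there is an index $l \notin \{0, \kappa\}$. Proposition \ref{prop: explicit} applies with $\beta_1 = t_l$.
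\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: affine}]
The map $f$ is a piecewise linear circle homeomorphism, so $\mathcal{N}(f) = 0$. If it has a break at some $h(t_l)$ with $l \notin \{0, \kappa\}$, then Proposition \ref{prop: explicit} again applies with $\beta_1 = t_l$.

Otherwise $f$ has two affine branches, with slopes $a$ and $b$ from left to right, and we are in the classical situation of \cite[Chapter VI]{Herman}. If $a = b$, then $f$ is a rotation. If not, put $\sigma = a/b$. In the coordinate $y = 1 + (\sigma - 1)x$, the branches become $y \mapsto ay$ and $y \mapsto by$. Hence the smooth diffeomorphism $x \mapsto \log(1 + (\sigma - 1)x)/\log\sigma$ of $[0,1]$ conjugates $f$ to an IET.
\end{proof}

\subsection{Proof of Lemma \ref{lemma: generic}}
\label{sc: generic}

Khinchin's theorem \cite[Theorem 32]{Khinchin} states that if $q\psi(q)$ is positive and nonincreasing and $\sum_q \psi(q) = \infty$, then for almost every $\alpha$ the inequality $|q\alpha - p| < \psi(q)$ has infinitely many integer solutions with $q > 0$. This applies to the right-hand side $\psi(q)$ of \eqref{eq: khinchin}. For irrational $\alpha$, cancelling common factors leaves infinitely many solutions in lowest terms, because $\psi$ decreases to zero. Since $\psi(q) < 1/(2q)$ for $q \geq 16$, these are convergents \cite[Theorem 19]{Khinchin}. Thus $Q(\alpha)$ is infinite for almost every $\alpha$.

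Weyl's theorem \cite[Chapter 1, Theorem 4.1]{KN} states that, for any sequence $(q_k)$ of distinct integers, $(q_k\beta)$ is equidistributed modulo one for almost every $\beta$. So, whenever $Q(\alpha)$ is infinite, \eqref{eq: weyl} holds for almost every $\beta$. Each $q_k$ is a Borel function of $\alpha$, so the set of good pairs is Borel, and the lemma follows from Fubini's theorem. \qed

\end{document}
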